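\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\wh}{\widehat}
\newcommand{\bs}{\mathbf s}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\supp}{supp}

\title{Square Factors and the Curse of Dimensionality\\ in Sparse Fourier Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Sparse Fourier transform problem asks for a near-best $k$-sparse approximation to the spectrum of a signal on $\Z_n^d$, a group of size $N=n^d$. Running time almost linear in $k$ is known in low dimension and on the Boolean cube. In general dimension the known algorithms are quadratic in $k$ without noise, and at least cubic with it. We give an algorithm and a lower bound that tie this curse of dimensionality to the square factors of $n$.

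First, for every squarefree $n$ and every $d$, we achieve the $\ell_2/\ell_2$ guarantee in time $k^{1+o(1)}\poly(\log N)$. The samples are nonadaptive, the noise is arbitrary, and the dependence on the signal-to-noise ratio is polylogarithmic. If $p$ is the least prime whose square divides $n$, the exponent of $k$ is $1+O(\log\log p/\log p)$. For powers of two, the time is almost linear whenever $d=o(\log k)$.

Second, we prove that if $p^2\mid n$, then every numerically stable linear scheme that estimates coefficients and subtracts frequencies through buckets costs $k^{1+\Omega(1/\log p)}$, already in dimension $\log_pk$. This bound is unconditional, and its excess exponent is tight up to a factor $O(\log\log p)$.
\end{abstract}

\section{Introduction.}

Finding the few large Fourier coefficients of a long signal is a basic task in signal processing, learning theory and cryptography. Sublinear-time algorithms for it go back to Goldreich and Levin~\cite{GL} and Kushilevitz and Mansour~\cite{KM}. For cyclic groups, a long line of work led to running times nearly linear in the sparsity~\cite{GMS,HIKP}.

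Formally, we have oracle access to $x:\Z_n^d\to\C$, and we put $N=n^d$. The $\ell_2/\ell_2$ guarantee asks for a $k$-sparse vector $\wh\chi$ with
\begin{equation}\label{eq:goal}
\|\wh x-\wh\chi\|_2\le(1+\epsilon)\|\wh x_{-k}\|_2+\delta\|\wh x\|_2 .
\end{equation}
Here the \emph{tail} $\wh x_{-k}$ is $\wh x$ with its $k$ largest entries, the \emph{head}, set to zero. As in~\cite{HIKP}, the time may depend only polylogarithmically on $1/\delta$. Weak frequencies must therefore be found next to others that are $N^{O(1)}$ times stronger.

Almost linear time is known at the two ends of the range of $d$. In low dimension, Kapralov~\cite{Kap} achieves time $2^{O(d^2)}k\log^{d+3}N$. For $n=2$ one can hash with subspaces~\cite{CI,AZKK}, an approach that extends to any fixed prime. Between these ends, $k\poly(\log N)$ samples suffice~\cite{NSW}, but the sublinear-time algorithms are much slower. For $n$ a power of two, Kapralov, Velingker and Zandieh~\cite{KVZ} recover exactly sparse signals in cubic time. Bringmann, Kapralov, Makarov, Nakos, Yagudin and Zandieh~\cite{BKM} reduce this to almost quadratic time, and they handle noise in cubic time if each head coefficient dominates the whole tail. Cheraghchi and Lyu~\cite{CL} recently allowed arbitrary tails, in time $k^{7/2}\poly(\log N)$. Their result covers powers of a fixed base, and they leave side lengths with large prime factors open.

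Bringmann et al.\ ask whether the curse of dimensionality is inherent. They identify the subtraction of recovered frequencies as the bottleneck, and prove that on worst-case sample sets it needs quadratic time under the Orthogonal Vectors Hypothesis. An algorithm, however, chooses its own samples. The question is thus whether some sample set both separates the frequencies and allows fast subtraction.

\paragraph{Our results.} The answer depends on the factorization of $n$.
\begin{itemize}
\item If $n$ is squarefree, there is no curse of dimensionality. We achieve~\eqref{eq:goal} in time $k^{1+o(1)}\poly(\log N)$ in every dimension. This covers all primes and a $6/\pi^2$ fraction of all side lengths. For other $n$, the algorithm pays only for head frequencies whose differences have small order.
\item If $p^2\mid n$, such frequencies are an obstacle for every stable linear bucketing scheme, whatever its sample set and filters. The best exponent of $k$ for these schemes lies between $1+\Omega(1/\log p)$ and $1+O(\log\log p/\log p)$. In particular, they cannot reach almost linear time on $\Z_4^d$.
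\end{itemize}
The lower bound concerns a class of schemes defined in Section~\ref{sec:results}. We do not settle whether an unrestricted algorithm can be almost linear for all powers of two and all $d$.

\section{Computational Tasks and Formal Results Statement.}\label{sec:results}

Let $G=\Z_n^d$, $e(\theta)=e^{2\pi i\theta}$ and $\psi_f(t)=e(\langle f,t\rangle/n)$. We normalize so that $x=\sum_f\wh x_f\psi_f$. Logarithms are base $2$, and $[\ell]=\{0,\dots,\ell-1\}$. Throughout, $k\le N$ and $0<\epsilon,\delta\le1$. As in~\cite{BKM}, arithmetic over $\C$ is exact and takes unit time. Integer operations are charged their bit cost. Our algorithms are randomized, sample nonadaptively, need no estimate of the tail, and succeed with probability at least $1-1/N$.

\begin{theorem}[Almost linear Sparse FFT in every dimension]\label{thm:squarefree}
For every squarefree $n$ and every $d$, a $k$-sparse $\wh\chi$ satisfying~\eqref{eq:goal} can be computed in time
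\[
k^{1+O(\log\log\log k/\log\log k)}\cdot\poly(1/\epsilon,\log(N/\delta)).
\]
All implied constants are absolute.
\end{theorem}

A product of $d$ cyclic groups of exponent $n$ is a quotient of $\Z_n^d$, and pulling a signal back preserves its spectrum. So the theorem holds on every finite abelian group of squarefree exponent, given as such a product.

Theorem~\ref{thm:squarefree} is a case of a result for all $n$. Fix an integer $D\ge4$. Let $p_1,\dots,p_w$ be the primes $p\le D$ that divide $n$ exactly once, and put
\[
m=\frac n{p_1\cdots p_w},\qquad Q=\operatorname{lcm}\{q\le D:\ q\mid m\},\qquad Z=\{h\in G:Qh=0\}.
\]
Given an integer $\Delta\ge1$, call $S\subseteq G$ \emph{admissible} if $|S|\le k$ and $S$ has at most $\Delta$ elements in each coset of $Z$.

\begin{theorem}[Robust Sparse FFT for every side length]\label{thm:main}
For all $n,d,D,\Delta$, one can compute a $k$-sparse $\wh\chi$ with
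\[
\|\wh x-\wh\chi\|_2\le(1+\epsilon)\min_{S\text{ admissible}}\|\wh x_{G\setminus S}\|_2+\delta\|\wh x\|_2
\]
in time $k^{1+O(\log\log D/\log D)}\,2^{O(D)}\poly(\Delta,1/\epsilon,\log(N/\delta))$.
\end{theorem}

If no prime $p\le D$ has $p^2\mid n$, then $Z=\{0\}$, and every set of $k$ frequencies is admissible with $\Delta=1$. Taking $D=\max\{4,\lfloor\sqrt{\log k}\rfloor\}$ gives Theorem~\ref{thm:squarefree}.

\begin{corollary}
Up to a factor $\poly(1/\epsilon,\log(N/\delta))$, guarantee~\eqref{eq:goal} is achievable in time:
\begin{enumerate}
\item $k^{1+O(\log\log p/\log p)+o(1)}$, if $p\ge5$ is the least prime with $p^2\mid n$;
\item $k^{1+\gamma}2^{O_\gamma(d)}$ for every $n$ and $\gamma>0$, and $k^{1+o(1)}$ for every $n$ if $d=o(\log k)$;
\item $O_\gamma(k^{1+\gamma})\poly(\Delta)$, if $n\ge D$ is a power of two and each residue class modulo $n/D$ holds at most $\Delta$ head frequencies. Here $D$ is a power of two depending only on $\gamma>0$.
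\end{enumerate}
\end{corollary}
\begin{proof}
For (1), cap the above choice of $D$ at $p-1$. For (2), take $\Delta=|Z|\le2^{O(Dd)}$, with $D$ a large constant or $D=\lfloor\sqrt{(\log k)/d}\rfloor$. For (3), note that $Q=D$ and $Z=(n/D)G$.
\end{proof}

For example, (3) applies with $\Delta=1$, in every dimension, to oversampled signals whose head lies in the box $|f_i|<n/(2D)$.

\paragraph{The lower bound.} Let $p$ be a prime dividing $n$. Let $A$ be a subgroup of $G$ with $pA=0$ and $|A|=k$, so that $k=p^s$ with $1\le s\le d$. Consider a signal whose spectrum consists of $A$ and of $k$ random frequencies that have already been recovered. The remaining task is to subtract the latter and estimate the coefficients on $A$.

\begin{definition}[Bucketing scheme]\label{def:scheme}
A \emph{$\kappa$-stable bucketing scheme} for $A$ consists of a sample set $T\subseteq G$, a matrix $M\in\C^{A\times T}$, a matrix $U\in\C^{A\times B}$ with columns of norm at most $1$, and a vector $c(f)\in\C^B$ for each $f\in G$. Writing $v(f)=M\psi_f|_T$, we require:
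\begin{enumerate}
\item (Estimation.) $v(a)_a=1$ and $\|v(a)\|_2\le\kappa$ for all $a\in A$.
\item (Subtraction.) $\|c(f)\|_2\le\kappa$ for all $f$, and $\E_f\|v(f)-Uc(f)\|_2^2\le k^{-1/4}$.
\end{enumerate}
Its \emph{cost} is $k+|T|+B+k\,\E_f\|c(f)\|_0$, where $f$ is uniform in $G$.
\end{definition}

The rows of $M$ are the filters that estimate the coefficients. A frequency $f$ is subtracted by updating $\|c(f)\|_0$ of the $B$ buckets, and $U$ turns the buckets into corrections of the estimates. Designing the scheme and multiplying by $M$ and $U$ are free. The definition abstracts both subtraction from hash buckets~\cite{HIKP,CI} and subtraction from samples by a non-equispaced FFT~\cite{GMS}. The bound on $\|v(a)\|_2$ is a weak form of the near-isometry property in~\cite{BKM}.

\begin{theorem}[The cost of bucketing]\label{thm:lower}
There is an absolute constant $c_0>0$ for which the following hold.
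\begin{enumerate}
\item If $p^2\mid n$, every $\kappa$-stable bucketing scheme for $A$ costs at least $k^{1+c_0/\log p}/(10\kappa^2)$.
\item If $p\ge5$, there is a $1$-stable scheme of cost $k^{1+O(\log\log p/\log p)}$.
\item If $p^2\nmid n$, there is a $1$-stable scheme of cost $4k$.
\end{enumerate}
\end{theorem}

In particular, when $4\mid n$, schemes with $\kappa=k^{o(1)}$ cannot achieve cost $k^{1+o(1)}2^{o(d)}$, or cost $k^{1+o(1)}\Delta^{o(1)}$.

\section{Technical Overview.}

\subsection{Our Techniques.}

\paragraph{Subgroups and boxes.} We use two kinds of sample sets that allow fast subtraction. On a subgroup, subtraction is one FFT. On a box $\{\sum_{i\le s}u_ib_i:u\in[D]^s\}$, it is transposed multipoint evaluation, which takes almost linear time when $D$ is large. A random box separates frequencies whose difference has order above $D$. Differences of order $2$, however, collide with probability $2^{-s}$ rather than $D^{-s}$. If a small prime $p$ divides $n$ exactly once, differences of order $p$ can instead be separated by a subgroup isomorphic to $\Z_p^s$. We therefore sample a sum of one subgroup per small prime and one box.

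\paragraph{One shape per frequency.} The product of the sizes of these $w+1$ summands must be about $k$. No single split of this budget works: the head may contain $k/2$ frequencies that differ only modulo $2$, and $k/2$ that differ only modulo $3$. We arrange the frequencies in a tree by their residues, and give each frequency the split dictated by the branching along its path. The total noise is then bounded by a Kraft-type sum (Lemma~\ref{lem:shape}). There are few possible splits, so we sample all of them.

\paragraph{Precision.} Numerical evaluation on a box to $P$ bits loses a factor that grows like $P^s$. This is too much when $D$ is small, while a large $D$ allows too many splits. We lift to the integers, reduce modulo small primes and take discrete logarithms. What remains is a counting problem that needs only $\log k+O(1)$ bits of accuracy.

\paragraph{Why squares are different.} Separating $A$ requires samples from many residue classes modulo $p$. Suppose $p^2\mid n$ and the elements of a set $F$ are distinct modulo $p$. Then all sums $a+pb$ with $a,b\in F$ are distinct, so $F$ is far from a subgroup. Hence a vector supported on $F$ correlates with few characters. A cheap scheme needs the opposite, since each bucket must serve many frequencies.

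\subsection{Comparison with Previous Techniques.}

Lemma~\ref{lem:grid} is the Taylor method for non-equispaced FFTs~\cite{AD}, brought to sparse transforms in~\cite{GMS}. Lifting and Chinese remaindering come from Kedlaya and Umans~\cite{KU}. Almost linear multipoint evaluation for large individual degree is due to Bhargava et al.~\cite{BGGKU} over finite fields and to Ghosh et al.~\cite{GHHKS} over $\C$. A transposed version over finite fields appears in~\cite{Moh}. Lemma~\ref{lem:eval} is a variant of these results, which we prove directly to get the dependence on $D$ that we need.

Pairwise independent subset sums come from the standard proof of the Goldreich--Levin theorem. Location by phases follows~\cite{GMS,HIKP}, and the outer loop is model-based hard thresholding~\cite{BCDH}. The lower bound uses a form of Bukh's bound on sums of dilates~\cite{Bukh}. A related fact, that coset representatives with very few carries force an extension to split, appears in~\cite{DSS}. The new ingredients are the mixed sample sets with their per-frequency analysis, and the link between square factors and the cost of bucketing.

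\subsection{Remaining Barriers.}

Definition~\ref{def:scheme} asks for linear, stable subtraction, one frequency at a time. It does not cover fast matrix multiplication across frequencies, large cancellations, or modular arithmetic. Lemma~\ref{lem:eval} does use modular arithmetic, but only to raise the precision of a routine of the kind covered. The constant $c_0$ is small and the polynomial overheads of our algorithm are large. We have not optimized either.

\section{Preliminaries and Notations.}

Let $\T=\mathbb R/\Z$, and let $\|\theta\|$ be the distance from $\theta$ to $\Z$. Medians of complex numbers are taken separately in the real and imaginary parts. We write $O^*(F)$ for
\[
F\cdot k^{O(\log\log D/\log D)}\,2^{O(D)}\poly(\Delta,1/\epsilon,\log(N/\delta)).
\]
Constant powers of $O^*(1)$ are $O^*(1)$. Chebyshev's estimates give $w=O(D/\log D)$ and $p_1\cdots p_w\le2^{O(D)}$. The binomial theorem gives $\binom{a+b}b\le(1+\gamma)^a(1+1/\gamma)^b$ for $\gamma>0$. With $\gamma=1/\log D$ this becomes
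\begin{equation}\label{eq:binom}
\binom{a+b}{b}\le2^{O(a/\log D)}(1+\log D)^b .
\end{equation}

A frequency $f$ is determined by its $w+1$ \emph{components} $f\bmod p_1,\dots,f\bmod p_w$ and $f\bmod m$. For $i\le w$, write $f\sim_ig$ if $f\equiv g\pmod{p_i}$. Write $f\sim_{w+1}g$ if $Q(f-g)\equiv0\pmod m$. If $f\not\sim_{w+1}g$, then $f-g$ has order greater than $D$ modulo $m$. For uniformity we set $p_{w+1}=D$, which need not be prime.

\section{Roadmap.}

Section~\ref{sec:box} gives the subtraction routine. Section~\ref{sec:hash} constructs the hashings and bounds their noise. Section~\ref{sec:alg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lb} proves Theorem~\ref{thm:lower}.

\section{Non-Equispaced Fourier Transform on a Box.}\label{sec:box}

\begin{lemma}[Gridding]\label{lem:grid}
Let $s\ge1$ and $0<\zeta\le1/2$. There is a set $\mathcal I$ of $\zeta^{-O(1/\log D)}(\log D)^{O(s)}$ multi-indices with the following property. If $\theta=\xi+o$ with $\xi\in(\frac1D\Z)^s$ and $\|o\|_\infty\le\frac1{2D}$, then for all $u\in[D]^s$,
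\[
\Bigl|e(\langle\theta,u\rangle)-\sum_{\alpha\in\mathcal I}\frac{(2\pi io)^\alpha}{\alpha!}\,u^\alpha e(\langle\xi,u\rangle)\Bigr|\le\zeta .
\]
\end{lemma}
\begin{proof}
Let $J=18s+\lceil\log(1/\zeta)\rceil$ and $\mathcal I=\{\alpha:|\alpha|<J\}$. We have $|2\pi\langle o,u\rangle|\le\pi s$. So truncating the series of $e(\langle o,u\rangle)$ below degree $J$ causes an error of at most $(\pi s)^J/J!\le(e\pi s/J)^J\le2^{-J}$. The size bound follows from~\eqref{eq:binom}.
\end{proof}

\begin{lemma}[Evaluation at high precision]\label{lem:eval}
Let $k'\le k$, $\theta_1,\dots,\theta_{k'}\in\T^s$ and $c\in\C^{k'}$. The values $y(u)=\sum_jc_je(\langle\theta_j,u\rangle)$, for all $u\in[D]^s$, can be computed deterministically to within $2^{-P}\|c\|_1$ in time
\[
(k'+D^s)\,k^{O(1/\log D)}(\log D)^{O(s)}\poly(s,D,P,\log k).
\]
\end{lemma}
\begin{proof}
\emph{Low precision.} Apply Lemma~\ref{lem:grid} with $\zeta=1/(4k)$, writing $\theta_j=\xi_j+o_j$. For each $\alpha$, add up the weights $c_j(2\pi io_j)^\alpha/\alpha!$ at the grid points $\xi_j$, take an FFT over $\Z_D^s$, and multiply by $u^\alpha$. Summing over $\alpha$ gives all $y(u)$ to within $\|c\|_1/(4k)$ in the stated time. We reduce the general case to $\poly(s,D,P,\log k)$ such calls.

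\emph{Lifting.} Scale so that $\|c\|_\infty=1$, and let $P'=P+\lceil\log(2ksD)\rceil$. Round $2^{P'}c_j$ and $2^{P'}e(\theta_{j,l})$ towards zero, to Gaussian integers $C_j$ and $z_{j,l}$. Put
\[
Y(u)=\sum_jC_j\prod_{l=1}^sz_{j,l}^{u_l}.
\]
Each term has $1+|u|\le sD$ factors, where $|u|=\sum_lu_l$. Hence $2^{-P'(1+|u|)}Y(u)$ is within $2ksD2^{-P'}\le2^{-P}$ of $y(u)$, and $|Y(u)|\le k2^{P'sD}$. The primes $q\equiv3\pmod4$ below $X$ have product $2^{\Omega(X)}$. By Chinese remaindering it suffices to compute $Y(u)$ modulo each such prime $q\le O(P'sD)$.

\emph{Counting.} The ring $\Z[i]/q$ is a field with $q^2$ elements. Find a generator $g$ of its multiplicative group by brute force, and let $\Lambda=sDq^2$. For $z\not\equiv0$, let $\lambda(z)\in[q^2-1]$ be the logarithm of $z$ to base $g$. For $z\equiv0$, let $\lambda(z)=\Lambda$. Put
\[
E_j(u)=\lambda(C_j)+\sum_lu_l\lambda(z_{j,l}).
\]
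Modulo $q$, the $j$-th term of $Y(u)$ equals $g^{E_j(u)}$ if $E_j(u)<\Lambda$, and zero otherwise. So it suffices to know how often each exponent occurs. All exponents are below $\Lambda'=sD\Lambda+1$, and for $h\in[\Lambda']$,
\[
|\{j:E_j(u)=h\}|=\frac1{\Lambda'}\sum_{b\in[\Lambda']}e(-bh/\Lambda')\sum_je(bE_j(u)/\Lambda').
\]
Since $E_j$ is affine in $u$, each inner sum is an instance of our problem with coefficients of modulus one. The low-precision routine computes it, for all $u$, to within $1/4$. Rounding then gives the counts exactly.
\end{proof}

\section{Robust Analysis of Mixed Hashings.}\label{sec:hash}

Fix a $k$-sparse $\wh\chi$ and let $r=x-\chi$. Set
\[
\eta=(\epsilon/2560)^2,\qquad s_*=\bigl\lceil\log_{3/2}\bigl(2^w(\Delta+1)/\eta\bigr)\bigr\rceil,\qquad\tau=\delta\sqrt{\eta/k}\,\|\wh\chi\|_2 .
\]

\subsection{Construction and Cost.}

A \emph{shape} is a vector $\bs=(s_1,\dots,s_{w+1})$ of nonnegative integers. Let $\Sigma(K)$ be the set of shapes with $\prod_{i=1}^{w+1}p_i^{s_i}\le K\prod_{i=1}^{w+1}p_i$.

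A \emph{hashing of shape $\bs$} is a list of axes. Axis $\alpha$ has an independent random generator $b_\alpha$, a length $\ell_\alpha$ and a grid size $\ell'_\alpha$, as follows.
\begin{center}
\begin{tabular}{lllll}
\hline
Type & Number of axes & Generator uniform in & Length & Grid size\\
\hline
prime, for each $i\le w$ & $s_i$ & $(n/p_i)G$ & $p_i$ & $p_i$\\
box & $s_{w+1}$ & $(n/m)G$ & $D$ & $D$\\
binary & $s_0:=8s_{w+1}+s_*$ & $G$ & $2$ & $16$\\
\hline
\end{tabular}
\end{center}
A \emph{bucket} is a point $\xi$ of the grid $\prod_\alpha(\frac1{\ell'_\alpha}\Z/\Z)$. Let $\theta_\alpha(f)=\langle f,b_\alpha\rangle/n\in\T$, and let $\xi(f)$ be a bucket nearest to $\theta(f)$ in each coordinate. For a shift $a\in G$, and $u$ uniform in $\prod_\alpha[\ell_\alpha]$, define
\begin{equation}\label{eq:bucket}
Y_a(\xi)=\E_u\Bigl[r\Bigl(a+\sum_\alpha u_\alpha b_\alpha\Bigr)e(-\langle\xi,u\rangle)\Bigr]=\sum_g\wh r_g\psi_g(a)W(\theta(g)-\xi).
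\end{equation}
Here $W(\theta)=\prod_\alpha F_{\ell_\alpha}(\theta_\alpha)$ and $F_\ell(\phi)=\frac1\ell\sum_{u\in[\ell]}e(u\phi)$.

The offset $o=\theta_\alpha(f)-\xi_\alpha(f)$ is zero on prime axes. On box axes $|o|\le1/(2D)$, so $|F_D(o)|\ge2/\pi$. On binary axes $|o|\le1/32$, so $|F_2(o)|\ge\cos(\pi/32)$. Therefore
\begin{equation}\label{eq:own}
W_f:=W(\theta(f)-\xi(f))\quad\text{satisfies}\quad|W_f|\ge2^{-s_0-s_{w+1}}.
\end{equation}

\begin{lemma}[Cost]\label{lem:cost}
Let $K=O^*(k)$. Then $|\Sigma(K)|=O^*(1)$, and a hashing with shape in $\Sigma(K)$ has $O^*(k)$ buckets. For any $a$, all $Y_a(\xi)$ can be computed to within $2^{-s_0-s_{w+1}}\tau$ in time $O^*(k)$.
\end{lemma}
\begin{proof}
A shape in $\Sigma(K)$ has $\sum_{i\ge1}s_i\le\log K+O(D)$, so~\eqref{eq:binom} bounds the number of shapes. It also has $s_{w+1}\le(\log K+O(D))/\log D$. Thus $2^{s_0}$ and $(\log D)^{s_{w+1}}$ are $O^*(1)$. The number of buckets is $16^{s_0}\prod_ip_i^{s_i}=O^*(k)$, and the number of samples is no larger.

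Given the samples of $r$, one zero-padded FFT yields all $Y_a(\xi)$. It remains to evaluate $\chi$ on the samples. Treat the $2^{s_0}$ settings of the binary coordinates separately, absorbing each into $a$. Group the frequencies of $\wh\chi$ by their phases on the prime axes. Evaluate each group on the box by Lemma~\ref{lem:eval}, or by direct summation if $s_{w+1}=0$. Then, for each point of the box, combine the groups by an FFT over $\prod_{i\le w}\Z_{p_i}^{s_i}$.

There are at most $\prod_{i\le w}p_i^{s_i}$ groups, with at most $k$ frequencies in total. The error per sample, and hence per bucket, is at most $2^{-P}\sqrt k\|\wh\chi\|_2$. So $P=O(s_0+\log(k/(\delta\eta)))$ suffices, and the time is $O^*(k)$.
\end{proof}

\subsection{Noise in a Bucket.}

For a frequency $f$ and a random hashing of shape $\bs$, let
\[
V_\bs(f)=\sum_{g\ne f}|\wh r_g|^2\;\E\,\frac{|W(\theta(g)-\xi(f))|^2}{|W_f|^2}.
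\]
By~\eqref{eq:bucket} and orthogonality of characters, for a uniform shift $a$,
\begin{equation}\label{eq:noise}
Y_a(\xi(f))/W_f=\wh r_f\psi_f(a)+\zeta_f(a),\qquad\text{where }\ \E|\zeta_f(a)|^2=V_\bs(f).
\end{equation}
The expectation is over both the hashing and $a$. By~\eqref{eq:own} and Lemma~\ref{lem:cost}, using the computed bucket value changes the left side by at most $\tau$.

\begin{lemma}[Leakage]\label{lem:leak}
$\displaystyle V_\bs(f)\le(2/3)^{s_*}\sum_{g\ne f}|\wh r_g|^2\prod_{i:\,f\not\sim_ig}p_i^{-s_i}$.
\end{lemma}
\begin{proof}
Fix $g\ne f$. By independence, the expectation in $V_\bs(f)$ is a product over the axes. An axis contributes $\E[|F_\ell(\phi+o)|^2/|F_\ell(o)|^2]$, where $\phi=\theta_\alpha(g)-\theta_\alpha(f)$ is uniform on a finite subgroup of $\T$. The offset $o$ may be correlated with $\phi$, so we use only the bound on its size.

A prime axis for $p_i$ contributes $\Pr[\phi=0]$. This is $1$ if $f\sim_ig$ and $1/p_i$ otherwise.

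On a binary axis the subgroup is nontrivial, so $\E\cos^2(\pi\phi)=1/2$. The function $|F_2(\phi)|^2=\cos^2(\pi\phi)$ is $\pi$-Lipschitz. The contribution is at most $(1/2+\pi/32)/\cos^2(\pi/32)<2/3$.

A box axis always contributes at most $\pi^2/4$. If $f\not\sim_{w+1}g$, the subgroup has more than $D$ elements. Each event $j/D\le\|\phi\|<(j+1)/D$ then has probability at most $4/D$. For $j\ge1$, on this event, $|F_D(\phi+o)|\le1/(2D\|\phi+o\|)\le1/(2j-1)$. So the contribution is at most
\[
\frac{\pi^2}4\cdot\frac4D\Bigl(1+\frac{\pi^2}8\Bigr)<\frac{23}D .
\]
Since $23\,(2/3)^8<1$, eight binary axes cancel the constant lost on each box axis. The remaining $s_*$ binary axes give the factor $(2/3)^{s_*}$.
\end{proof}

The next lemma replaces the usual pairwise independence of a hash function.

\begin{lemma}[Choice of shapes]\label{lem:shape}
Let $L\subseteq G$ with $|L|\le K$. One can assign to each $f\in L$ a shape $\bs(f)\in\Sigma(K)$, depending only on $L$, so that every admissible $J\subseteq L$ satisfies
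\[
\sum_{f\in J}V_{\bs(f)}(f)\le\eta\|\wh r\|_2^2 .
\]
Given $L$, the assignment takes time $O^*(K)$.
\end{lemma}
\begin{proof}
Let $n_i(f)$ be the number of elements of $L$ that agree with $f$ in the first $i$ components. Thus $n_0(f)=|L|$ and $n_{w+1}(f)=1$. Put $\nu_i(f)=n_i(f)/n_{i-1}(f)$, and let $s_i(f)\ge0$ be the least integer with $p_i^{-s_i(f)}\le\nu_i(f)$. These numbers can be found by sorting. Since $p_i^{s_i(f)}\le p_i/\nu_i(f)$ and $\prod_i\nu_i(f)=1/|L|$, the shape lies in $\Sigma(K)$.

By Lemma~\ref{lem:leak} and the choice of $s_*$, it suffices to show that for every $g\in G$,
\begin{equation}\label{eq:kraft}
\sum_{f\in J}\ \prod_{i=1}^{w+1}\bigl(\mathbf 1[f\sim_ig]+\nu_i(f)\bigr)\le2^w(\Delta+1).
\end{equation}
Arrange $J$ as the leaves of a tree whose nodes at depth $i$ are the prefixes of $i$ components. The $i$-th factor depends only on the ancestor of $f$ at depth $i$. Among the children of any node, the values $\nu_i$ sum to at most $1$.

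For $i\le w$, at most one child has indicator $1$. For $i=w+1$, suppose two children $f,f'$ have indicator $1$. They agree modulo $p_1\cdots p_w$, and $Q(f-f')\equiv0\pmod m$. Hence $f-f'\in Z$, so there are at most $\Delta$ such children. Summing from the leaves to the root gives~\eqref{eq:kraft}.
\end{proof}

For this assignment write $\mathrm{err}_L(f)=\sqrt{V_{\bs(f)}(f)}+\tau$. By the triangle inequality, every admissible $J\subseteq L$ satisfies
\begin{equation}\label{eq:err}
\Bigl(\sum_{f\in J}\mathrm{err}_L(f)^2\Bigr)^{1/2}\le\frac{\mathcal E}{160},\qquad\text{where }\ \mathcal E:=\frac\epsilon{16}\bigl(\|\wh r\|_2+\delta\|\wh\chi\|_2\bigr).
\end{equation}

\section{Robust Sparse Fourier Transform.}\label{sec:alg}

Fix an admissible $S$ that minimizes $\sigma:=\|\wh x_{G\setminus S}\|_2$. The algorithm does not know $S$. Let $R=\lceil C\log(N/\delta)\rceil$ for a large absolute constant $C$.

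\subsection{Computational Primitives.}

\begin{lemma}[\textsc{Locate}]\label{lem:locate}
In time $O^*(k)$ one can compute a list $L$ of $O^*(k)$ frequencies such that $\|\wh r_{S\setminus L}\|_2\le\mathcal E$, except with probability $N^{O(1)}2^{-\Omega(R)}$.
\end{lemma}
\begin{proof}
For each shape in $\Sigma(k)$, draw $R$ hashings. For each hashing, each coordinate $j$ and each $0\le l\le\lceil\log n\rceil$, draw $R$ uniform shifts $a$. For every bucket $\xi$, take the median over these shifts of
\[
Y_{a+2^l\mathbf e_j}(\xi)\,/\,Y_a(\xi),
\]
where $\mathbf e_j$ is the $j$-th unit vector and an undefined ratio counts as zero. We read the argument of the median as an estimate of $2^lf_j/n\in\T$.

Suppose these estimates are all correct to within $1/40$. Then successive values of $l$ determine $f_j/n$ to within $2^{-l}/40$, and so determine $f_j$. Each bucket adds the frequency decoded in this way, if any, to $L$. Lemma~\ref{lem:cost} bounds the time and the size of $L$.

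For the analysis, apply Lemma~\ref{lem:shape} to $S$. Consider $f\in S$ with $|\wh r_f|>160\,\mathrm{err}_S(f)$, and let $V=V_{\bs(f)}(f)$. With probability at least $3/4$, a hashing of shape $\bs(f)$ has $\E_a|\zeta_f(a)|^2\le4V$. So one of the $R$ hashings does, except with probability $4^{-R}$.

Fix such a hashing. With probability at least $7/8$ over $a$, we have $|\zeta_f|\le8\sqrt V$ at both $a$ and $a+2^l\mathbf e_j$. Including the arithmetic error, both values in~\eqref{eq:noise} then have error at most $|\wh r_f|/20$. Their ratio is within $2/19$ of $e(2^lf_j/n)$. Except with probability $2^{-\Omega(R)}$, the median is within $2\sqrt2/19$ of this number, and its argument is correct to within $1/40$ of a turn. Thus the bucket $\xi(f)$ outputs $f$.

By a union bound, every $f\in S\setminus L$ has $|\wh r_f|\le160\,\mathrm{err}_S(f)$. The claim follows from~\eqref{eq:err}.
\end{proof}

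\begin{lemma}[\textsc{Estimate}]\label{lem:estimate}
Given a list $L$ with $|L|\le K=O^*(k)$, one can compute in time $O^*(k)$ a vector $z$ supported on $L$ such that $\|(z-\wh x)_J\|_2\le\mathcal E$ for all admissible $J\subseteq L$ simultaneously, except with probability $N2^{-\Omega(R)}$. The sample locations depend on $K$ but not on $L$.
\end{lemma}
\begin{proof}
For each shape in $\Sigma(K)$, draw $R$ hashings, each with one uniform shift $a$, and compute all their buckets. Assign shapes to $L$ by Lemma~\ref{lem:shape}. For $f\in L$, let $z_f$ be $\wh\chi_f$ plus the median of
\[
\overline{\psi_f(a)}\;Y_a(\xi(f))/W_f
\]
over the $R$ hashings of shape $\bs(f)$. By~\eqref{eq:noise}, each of these values is within $3\,\mathrm{err}_L(f)$ of $\wh r_f$ with probability at least $8/9$. Hence $|z_f-\wh x_f|\le3\sqrt2\,\mathrm{err}_L(f)$ for all $f\in L$, except with probability $N2^{-\Omega(R)}$. Now apply~\eqref{eq:err}.
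\end{proof}

\subsection{Main Algorithm.}

Start with $\wh\chi=0$. Repeat the following round $\lceil\log(2/\delta)\rceil$ times, with fresh randomness in each call.
\begin{enumerate}
\item Let $L$ be the union of $\supp\wh\chi$ and the output of \textsc{Locate}.
\item Let $z$ be the output of \textsc{Estimate} on $L$, with $K$ the a priori bound on $|L|$.
\item In each coset of $Z$, keep the $\Delta$ elements of $L$ with largest $|z_f|$, or all if there are fewer. Let $J$ consist of the $k$ largest of those kept, again all if there are fewer. Set $\wh\chi\leftarrow z_J$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coset of $f$ is identified by $Qf$, so Step 3 amounts to sorting. The total time is $O^*(k)$, and no sample location depends on $x$. For large $C$, all calls succeed with probability at least $1-1/N$. Assume that they do.

Consider one round. On $S\setminus L$ we have $z=0$ and $\wh r=\wh x$. Lemmas~\ref{lem:locate} and~\ref{lem:estimate} therefore give
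\[
\|(z-\wh x)_S\|_2\le2\mathcal E,\qquad\|(z-\wh x)_J\|_2\le\mathcal E .
\]
The set $J$ maximizes $\|z_J\|_2$ among admissible sets, so $\|z_{S\setminus J}\|_2\le\|z_{J\setminus S}\|_2$. It follows that $\|\wh x_{S\setminus J}\|_2\le\|\wh x_{J\setminus S}\|_2+3\mathcal E$. Adding the coordinates outside $S\cup J$ to both sides gives $\|\wh x_{G\setminus J}\|_2\le\sigma+3\mathcal E$.

Since $\|\wh\chi\|_2\le\|\wh x\|_2+\|\wh r\|_2$, the new residual $\wh r\,'$ satisfies
\[
\|\wh r\,'\|_2\le\sigma+4\mathcal E\le\sigma+\frac\epsilon2\|\wh r\|_2+\frac\delta4\|\wh x\|_2 .
\]
After $t$ rounds, the residual norm is at most
\[
\frac{\sigma+\delta\|\wh x\|_2/4}{1-\epsilon/2}+2^{-t}\|\wh x\|_2\le(1+\epsilon)\sigma+\Bigl(\frac\delta2+2^{-t}\Bigr)\|\wh x\|_2 .
\]
Taking $t=\lceil\log(2/\delta)\rceil$ finishes the proof.
\end{proof}

\section{Lower Bound on Bucketing Schemes.}\label{sec:lb}

\subsection{Additive Energy of Sets That Are Distinct Modulo $p$.}

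Write $jX$ for the $j$-fold sumset of $X$, and $j\cdot X=\{jx:x\in X\}$. The \emph{additive energy} of a set $E$ is the number of solutions of $t_1+t_2=t_3+t_4$ in $E$. We use three standard facts about finite nonempty subsets of an abelian group~\cite{TV}.
\begin{itemize}
\item (Balog--Szemer\'edi--Gowers.) There is an absolute $C_1\ge1$ such that if $E$ has energy at least $|E|^3/K$, then some $F\subseteq E$ has $|F|\ge|E|/(2K)^{C_1}$ and $|F-F|\le(2K)^{C_1}|F|$.
\item (Pl\"unnecke--Ruzsa.) If $|F-F|\le H|F|$, then $|jF-lF|\le H^{j+l}|F|$.
\item (Ruzsa covering.) If $|X+F|\le H|F|$, then $X\subseteq Y+F-F$ for some $Y$ with $|Y|\le H$.
\end{itemize}
Let $\beta=1/(12C_1\log p)$, so that $\beta\le1/12$.

\begin{lemma}[Small energy]\label{lem:energy}
Suppose $p^2\mid n$ and the elements of $E\subseteq G$ are pairwise distinct modulo $p$. Then $E$ has additive energy at most $2|E|^{3-\beta}$.
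\end{lemma}
\begin{proof}
Let the energy be $|E|^3/K$. Put $H=(2K)^{C_1}$, and take $F$ from the Balog--Szemer\'edi--Gowers theorem. Translate $F$ so that it contains $0$, and let $X=F-F\supseteq F$. Since $|3X+F|\le H^7|F|$, we have $3X\subseteq X+Y$ for some $Y$ with $|Y|\le H^7$.

We claim that for each $j\ge1$ there is a set $Y_j$ with $j\cdot X\subseteq X+Y_j$ and $|Y_j|\le|Y|^{\lfloor\log j\rfloor}$. Take $Y_1=\{0\}$. If $j\in\{2l,2l+1\}$, then by induction and since $0\in X$,
\[
j\cdot X\subseteq2\cdot(X+Y_l)+X\subseteq3X+2\cdot Y_l\subseteq X+(Y+2\cdot Y_l).
\]
This proves the claim. It gives $|F+p\cdot F|\le|2X|\,|Y_p|\le H^{11\log p}|F|$.

On the other hand, the sums $a+pb$ with $a,b\in F$ are distinct. Indeed, the sum modulo $p$ determines $a$. Then $pb$ modulo $p^2$ determines $b$ modulo $p$, and hence $b$. This is the only use of $p^2\mid n$.

So $|F|\le H^{11\log p}$, and $|E|\le H^{12\log p}=(2K)^{1/\beta}$.
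\end{proof}

\begin{lemma}[Restriction estimate]\label{lem:restrict}
Let $E$ be as in Lemma~\ref{lem:energy}, with $|E|\le k$. Let $\omega\in\C^E$ have $\|\omega\|_2^2\le k$, and put $\widetilde\omega(f)=\sum_{t\in E}\omega(t)\overline{\psi_f(t)}$. Then
\[
\bigl(\E_f|\widetilde\omega(f)|^4\bigr)^{1/4}\le6k^{(3-\beta)/4}.
\]
\end{lemma}
\begin{proof}
The fourth moment is the sum of $\omega(t_1)\omega(t_2)\overline{\omega(t_3)\omega(t_4)}$ over the solutions of $t_1+t_2=t_3+t_4$. So we may assume $\omega\ge0$. Write $\omega=\int_0^\infty\mathbf 1_{E_y}\,dy$, where $E_y=\{t:\omega(t)>y\}$ has at most $k\min(1,y^{-2})$ elements. Apply Lemma~\ref{lem:energy} to each $E_y$. By Minkowski's inequality, the left side is at most
\[
2^{1/4}k^{(3-\beta)/4}\Bigl(1+\int_1^\infty y^{-(3-\beta)/2}\,dy\Bigr)\le6k^{(3-\beta)/4}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}.}

Say that $t,t'\in G$ lie in the same \emph{class} if $\psi_a(t)=\psi_a(t')$ for all $a\in A$. The $k$ classes correspond to the $k$ characters of $A$. Since $pA=0$, points in different classes are distinct modulo $p$.

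\begin{proof}[Proof of (1)]
Let the cost be $\lambda k$. Then $\lambda,\kappa\ge1$, both $|T|$ and $B$ are at most $\lambda k$, and $\E_f\|c(f)\|_0\le\lambda$.

\emph{Step 1: the scheme relies on samples from distinct classes.} For $t\in T$, put $\mu(t)=\sum_{a\in A}M_{a,t}\psi_a(t)$. Then
\[
\sum_{t\in T}\mu(t)=\sum_{a\in A}v(a)_a=k .
\]
For a class $b$, let $M_b\in\C^A$ be the sum of the columns of $M$ indexed by $T\cap b$. Cauchy--Schwarz and Parseval's identity on $A$ give
\[
\Bigl|\sum_{t\in T\cap b}\mu(t)\Bigr|\le\sqrt k\,\|M_b\|_2,\qquad\sum_b\|M_b\|_2^2=\E_{a\in A}\|v(a)\|_2^2\le\kappa^2 .
\]
At most $k/(4\kappa^2)$ classes contain more than $4\kappa^2\lambda$ points of $T$. By Cauchy--Schwarz again, they contribute at most $k/2$ to $\sum_t\mu(t)$ in absolute value. The rest of $T$ splits into at most $4\kappa^2\lambda$ sets with at most one point per class. One of these sets, $E$, satisfies
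\begin{equation}\label{eq:light}
\Bigl|\sum_{t\in E}\mu(t)\Bigr|\ge\frac k{8\kappa^2\lambda}.
\end{equation}

\emph{Step 2: a test vector.} Define $h(f)\in\C^A$ by $h(f)_a=\sum_{t\in E}\psi_a(t)\overline{\psi_f(t)}$. Write $v\cdot h=\sum_av_ah_a$. By orthogonality of the characters of $G$,
\[
\E_f[v(f)\cdot h(f)]=\sum_{t\in E}\mu(t),\qquad\E_f\|h(f)\|_2^2=k|E|\le k^2 .
\]
So replacing $v(f)$ by $Uc(f)$ changes the first expectation by at most $k^{-1/8}\cdot k$.

\emph{Step 3: no bucket correlates well with the test vector.} For column $j$ of $U$ and $t\in E$, let $\omega_j(t)=\sum_aU_{a,j}\psi_a(t)$. The product of this column with $h(f)$ is $\widetilde\omega_j(f)$. Since $E$ has at most one point per class, Parseval's identity on $A$ gives $\|\omega_j\|_2^2\le k$. Also $\|c(f)\|_1^2\le\kappa^2\|c(f)\|_0$. By Lemma~\ref{lem:restrict},
\begin{align*}
\bigl|\E_f[Uc(f)\cdot h(f)]\bigr|&\le\E_f\Bigl[\|c(f)\|_1\max_j|\widetilde\omega_j(f)|\Bigr]\\
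&\le\kappa\sqrt\lambda\,\Bigl(\sum_j\E_f|\widetilde\omega_j(f)|^4\Bigr)^{1/4}\le6\kappa\lambda^{3/4}k^{1-\beta/4}.
\end{align*}

Combining this with~\eqref{eq:light} and Step 2,
\[
\frac k{8\kappa^2\lambda}\le6\kappa\lambda^{3/4}k^{1-\beta/4}+k^{7/8}\le7\kappa\lambda^{3/4}k^{1-\beta/4}.
\]
Thus $56\kappa^3\lambda^{7/4}\ge k^{\beta/4}$, and $\lambda\ge k^{\beta/7}/(10\kappa^2)$. This proves (1) with $c_0=1/(84C_1)$.
\end{proof}

\begin{proof}[Proof of (2) and (3)]
The classes form a group isomorphic to $\Z_p^s$. Choose $b_1,\dots,b_s\in G$ whose classes are a basis, and let $T=\{\sum_iu_ib_i:u\in[p]^s\}$. Put $M_{a,t}=\overline{\psi_a(t)}/k$. Then $\sqrt kM$ is unitary. So $\|v(f)\|_2=1$ for all $f$, and $v(a)$ is the unit vector at $a$ for $a\in A$.

If $p^2\nmid n$, then $n/p$ is a unit modulo $p$, and we may replace each $b_i$ by $(n/p)b_i$. Now $T$ is a subgroup, so each $\psi_f|_T$ equals some $\psi_a|_T$. Taking $U=I$ and $c(f)=v(f)$ gives cost $4k$, which proves (3).

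For (2), apply Lemma~\ref{lem:grid} with $D=p$ and $\zeta=1/k$. It gives $k$ subspaces of $\C^T$, one per grid point, each of dimension $(\log p)^{O(s)}$. Every $\psi_f|_T$ is within $1/k$ of one of them in the maximum norm. Hence $v(f)$ is within $1/k$, in $\ell_2$, of the image of that subspace under $M$. Let the columns of $U$ be orthonormal bases of the $k$ images. Let $c(f)$ hold the coordinates of the orthogonal projection of $v(f)$ onto the image assigned to $f$. Then $\|c(f)\|_2\le1$, and the cost is $k(\log p)^{O(s)}=k^{1+O(\log\log p/\log p)}$.
\end{proof}

\end{document}
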